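\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\def\Area{\operatorname{Area}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\title{Besicovitch--type inequalities for three closed geodesics on 2-dimensional spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\sloppy
\maketitle

\begin{abstract}
Every Riemannian 2-sphere of area $A$ has three distinct closed geodesics with lengths $L_1\le L_2\le L_3$ such that $L_1L_2\le 98A$ and $L_1L_3\le 402A$. As $L_1^2/A\to0$, the optimal constant in both inequalities tends to $\pi$. We also prove that $L_1^2\le\frac{16\pi}{3}A$.
\end{abstract}

\section{Introduction}
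This paper concerns a question of Y. Liokumovich on products of lengths of closed geodesics. Let $M=(S^2,g)$ be a smooth Riemannian sphere of area $A$. Closed geodesics are nonconstant, and they are \textit{distinct} if their images differ. Let $L_k$ be the infimum of all $L$ such that $M$ has $k$ distinct closed geodesics of length at most $L$. T. Talipov~\cite{Talipov} answered the question by proving $L_1L_2\le 2^9\cdot10^4A$. We prove (Theorem~\ref{main}) that
\begin{equation*}
L_1L_2<98A\qquad\text{and}\qquad L_1L_3<402A.
\end{equation*}
Three is the largest possible number of geodesics here. Indeed, M. Morse~\cite{Morse} showed that $L_4\to\infty$ for ellipsoids with distinct semiaxes tending to $1$ (see also~\cite{LNR}).

These inequalities say more than a bound by $\sqrt A$ only when $L_1^2/A$ is small. In that regime we find the optimal constant (Theorem~\ref{sharp}):
\begin{equation*}
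\lim_{t\to0}\ \sup_{L_1^2\le tA}\frac{L_1L_2}{A}=\lim_{t\to0}\ \sup_{L_1^2\le tA}\frac{L_1L_3}{A}=\pi.
\end{equation*}

Area bounds for closed geodesics on spheres go back to C. B. Croke~\cite{Croke}. His estimate for $L_1$ was improved by A. Nabutovsky and R. Rotman~\cite{NR} and by S. Sabourau~\cite{Sab04}. To our knowledge, the best bound so far is Rotman's $L_1^2\le32A$~\cite{Rotman}. We lower it (Theorem~\ref{systole}) to
\begin{equation*}
L_1^2\le\tfrac{16\pi}{3}A<16.76A.
\end{equation*}
The conjectured constant is $2\sqrt3$. It is the value for the Calabi--Croke sphere, the double of an equilateral triangle, which is a local maximum~\cite{Sab10}. In terms of the diameter $D$, Liokumovich, Nabutovsky and Rotman~\cite{LNR} proved $L_3\le20D$ and $L_3\le4D+2800\sqrt A$.

We do not determine the optimal constant in $L_1L_2\le CA$ over all metrics. The obvious guess $2\sqrt3$, which would imply the Calabi--Croke conjecture, turns out to be false (Theorem~\ref{example}). So the optimal constant lies strictly between $2\sqrt3$ and $98$. We also leave open the following statement for $k\ge4$.
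\begin{conjecture}
For every $k\ge2$, $\displaystyle\lim_{t\to0}\ \sup_{L_1^2\le tA}L_1L_k/A=\pi$.
\end{conjecture}

\textbf{Outline.} Section~\ref{sec-2} proves the universal bounds. We first estimate $L_1$ by cutting discs along short chords. This follows the planar separator argument of Alon, Seymour and Thomas~\cite{AST} and its Riemannian counterparts due to Papasoglu~\cite{Papasoglu} and Allais~\cite{Allais}; the use of Pu's inequality on a disc with antipodal boundary points identified appears in~\cite{Allais}. Next we show that a sphere with few short closed geodesics can be foliated by convex curves. On such a sphere we move a multiple loop from one pole to the other, one turn at a time. This device is due to Bangert~\cite{Bangert} and is also used in~\cite[Section 3.1]{Talipov}. A Morse-theoretic count converts these homotopies into closed geodesics. Unlike~\cite{Talipov}, we do not use Almgren--Pitts theory.

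Section~\ref{sec-3} treats two special situations. For \textit{long spheres}, a conformal symmetrization gives the constant $\pi$. Near the \textit{Calabi--Croke sphere}, we construct metrics with $L_1L_2>2\sqrt3A$.

\section{General proof}\label{sec-2}
\subsection{Curve shortening}
We write $|\eta|$ for the length of a curve $\eta$. Discs are closed and piecewise smooth, and corners are rounded inward when necessary. A \textit{chord} of a disc is a simple arc through its interior with distinct endpoints on the boundary. We use the following known results.
\begin{itemize}
\item (Pu~\cite{Pu}.) A Riemannian projective plane of area $a$ has a noncontractible loop of length at most $\sqrt{\pi a/2}$.
\item (Birkhoff; see~\cite{Croke}.) The Birkhoff process deforms loops of bounded length continuously, without increasing length. Its iterates subconverge to a point or to a closed geodesic. With small steps, it keeps loops inside convex domains.
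\item (Grayson~\cite{Grayson}.) Under the curve shortening flow a smooth simple closed curve stays simple. It either shrinks to a point, with length tending to $0$, or subconverges to a simple closed geodesic. If the curve bounds a convex disc and is not a geodesic, the maximum principle shows that it becomes strictly convex and moves monotonically into the disc.
\item (Chambers--Liokumovich~\cite[Theorem 1.1]{CL}.) If $M$ has a degree one sweepout by loops of length at most $a$, it has a simple closed geodesic of length at most $a$.
\end{itemize}

Let $\delta$ be an isolated simple closed geodesic, and let $\varphi>0$ be the first eigenfunction of its Jacobi operator. A neighborhood of $\delta$ is foliated by normal graphs $\delta_s$ of functions $s\varphi+O(s^2)$ whose curvature vanishes nowhere for $s\ne0$. If the first eigenvalue is nonzero, take the graphs of $s\varphi$. If it is zero, the implicit function theorem gives graphs of constant curvature, and this constant is nonzero because $\delta$ is isolated. We call a side of $\delta$ \textit{stable} if the curvature vectors of the leaves on that side point toward $\delta$, and \textit{unstable} otherwise. Note that every closed geodesic shorter than $L_3$ is isolated.

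\subsection{The shortest closed geodesic}
\begin{lemma}\label{cut}
Let $E$ be a smooth disc of perimeter $p$, and let $\beta>\sqrt{2\pi\Area(E)}$. There are disjoint chords of total length less than $\beta/2$ that cut $E$ into discs of perimeter less than $(p+\beta)/2$.
\end{lemma}
\begin{proof}
Identify boundary points at arclength distance $p/2$. Fermi coordinates give a continuous Riemannian metric on the resulting projective plane. By Pu's inequality and approximation, there is a simple noncontractible loop of length less than $\beta/2$, transverse to the image of $\partial E$. It consists of an odd number $n$ of disjoint chords. Color the pieces of $E$ alternately with two colors. The antipodal map shifts the $2n$ boundary arcs by $n$ places, so it exchanges the colors. Hence each color occupies half of $\partial E$, and every piece has perimeter less than $p/2+\beta/2$.
\end{proof}

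\begin{lemma}\label{descent}
Let $E_0\subset M$ be a smooth disc and let $b>\max\{|\partial E_0|,\sqrt{2\pi\Area(E_0)}\}$. Let $\mathcal B$ be a class of subdiscs that contains $E_0$ and is preserved by sufficiently small roundings of corners. Suppose that whenever $E\in\mathcal B$ is cut by a chord $e$ with
\begin{equation}\label{budget}
|\partial E|+|e|<\tfrac32b,\qquad |\partial E|+2|e|<2b,
\end{equation}
one of the two pieces belongs to $\mathcal B$. Then $\mathcal B$ contains discs of arbitrarily small diameter.
\end{lemma}
\begin{proof}
If $E\in\mathcal B$ has perimeter less than $b$, we can cut it successively along any disjoint chords of total length less than $b/2$. Condition~\eqref{budget} holds at each cut, so some final piece lies in $\mathcal B$.

Fix $\beta\in(\sqrt{2\pi\Area(E_0)},b)$ and put $\kappa=(b-\beta)/2$. Take $r$ so small that balls of radius at most $2r$ are convex, have perimeter less than $\kappa$, and do not contain $M\setminus E_0$. Given $E\in\mathcal B$ of perimeter less than $b$, Lemma~\ref{cut} gives a smooth $E'\in\mathcal B$ inside $E$ of perimeter less than $b-\kappa$. Choose $q\in\partial E'$ and a ball $B$ about $q$ of radius in $(r,2r)$, with $\partial B$ transverse to $\partial E'$. If the two boundaries are disjoint, then $E'\subset B$. Otherwise cut $E'$ along $\partial B$. We get a member of $\mathcal B$ of perimeter less than $b$ that lies either in $B$ or outside $B(q,r)$. In the second case we repeat the construction. The successive centers $q$ are $r$-separated, so the process stops at a member of $\mathcal B$ of diameter at most $4r$.
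\end{proof}

The next lemma is a form of the two-loop shortening argument of~\cite{CC,NR,Sab04}.

\begin{lemma}\label{degree}
Let $\Omega$ be either $M$ or a disc on a stable side of an isolated simple closed geodesic $\delta=\partial\Omega$. Suppose that the interior of $\Omega$ contains no closed geodesic of length at most $a$. Then every disc $E\subset\Omega$ with $|\partial E|<a$ can be assigned an integer $j(E)$, unchanged by small roundings, such that:
\begin{enumerate}
\item $j(E)=0$ if $E$ has small diameter;
\item if a chord $e$ cuts $E$ into $E_1,E_2$ and $|\partial E|+2|e|<a$, then $j(E)=j(E_1)+j(E_2)$;
\item if $\Omega=M$, the values on the two sides of a curve add up to $1$; if $\Omega$ is a disc and $|\delta|<a$, then $j(\Omega)=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\Omega$ is a disc, let $U$ be a thin collar between $\delta$ and a leaf $\delta_s$; it is convex. If $\Omega=M$, put $U=\emptyset$. The Birkhoff process eventually moves each loop in $\Omega$ of length at most $a$ into a small convex ball or into $U\setminus\delta_s$, and the loop then stays there.

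Let $f$ be a map of the unit disc to $\Omega$ whose boundary loop has length at most $a$. Attach to $f$ the annulus traced by this loop until it enters such a ball or $U$. Let $j(f)$ be the degree of the resulting map over a point of $\Omega$ outside the ball and $U$. This integer is well defined. Since the process is continuous, it is locally constant under uniform convergence of maps whose boundary loops have speed at most $a$. Applying it to oriented embeddings defines $j(E)$, and 1 and 3 follow.

For 2, consider pairs $(\eta_1,\eta_2)$ of loops in $\Omega$ with a common base point and total length at most $a$. Choose fillings $f_1,f_2$, and let $f$ be their boundary connected sum, which fills $\eta_1\eta_2$. The \textit{defect} $j(f)-j(f_1)-j(f_2)$ does not depend on the fillings and is locally constant. It suffices to prove that it always vanishes, because $\partial E_1\cdot\partial E_2$ shortens to $\partial E$ by cancelling the two copies of $e$.

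Suppose that it does not. By the Arzel\`a--Ascoli theorem there is a shortest pair with nonzero defect, and this pair locally minimizes total length. So each $\eta_i$ is constant or a geodesic loop, and they are not both constant. Consider the two or four outgoing unit vectors at the base point. If the base point is interior, these vectors sum to zero. In a plane they must then split into opposite pairs, so we get a closed geodesic of length at most $a$ in the interior of $\Omega$. This is excluded. If the base point lies on $\delta$, moving it inward shows that all the vectors are tangent to $\delta$. Then both loops lie in $\delta\subset U$, where the defect is zero. This is again a contradiction.
\end{proof}

\begin{proposition}\label{stable}
Let $\Omega$ be a disc on a stable side of an isolated simple closed geodesic $\delta=\partial\Omega$. For every $b>\max\{|\delta|,\sqrt{2\pi A}\}$, the interior of $\Omega$ contains a closed geodesic of length at most $2b$.
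\end{proposition}
\begin{proof}
Otherwise apply Lemma~\ref{degree} with $a=2b$. The discs with $j\ne0$ satisfy the hypotheses of Lemma~\ref{descent} with $E_0=\Omega$, but none of them is small.
\end{proof}

\begin{theorem}\label{systole}
Every Riemannian 2-sphere satisfies $L_1^2\le\frac{16\pi}{3}A$.
\end{theorem}
\begin{proof}
Suppose that $L_1>2b$ for some $b>\sqrt{4\pi A/3}$. Call a simple closed curve \textit{balanced} if both sides have area at least $A/3$. Let $p_*$ be the infimum of the lengths of balanced curves. Allowing corners does not change this infimum.

First, $p_*<L_1$. Take $b'$ slightly larger than $\sqrt{2\pi A}$, so that $\frac32b'<2b$, and let $E_0$ be the complement of a small ball. The conclusion of Lemma~\ref{descent}, with $b'$ in place of $b$, fails for the class of subdiscs of area greater than $2A/3$. So some such disc $E$ has a chord $e$ with $|\partial E|+|e|<\frac32b'$ and with both pieces of area at most $2A/3$. The boundary of the larger piece is balanced, and it is shorter than $2b$.

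Second, $p_*<b$. Suppose not, and fix $\beta\in(\sqrt{4\pi A/3},b)$. Take a balanced curve shorter than both $L_1$ and $p_*+(b-\beta)/6$. The curve shortening flow shrinks it to a point. So at some moment it bounds a disc $E$ of area exactly $2A/3$, whose perimeter $p$ satisfies $b\le p<p_*+(b-\beta)/6$.

Cut $E$ as in Lemma~\ref{cut}. The pieces form a tree, so there is a piece $P$ such that every component of $E\setminus P$ has area at most $A/3$. Removing all these components lowers the perimeter by more than $(b-\beta)/2$, and this saving is a sum over the components. Merge the components into groups as long as some two groups have total area at most $A/3$. At most three groups remain, since four would have total area greater than $2A/3$. Removing the best group from $E$ gives a balanced curve shorter than $p-(b-\beta)/6<p_*$, a contradiction.

Finally, take a balanced curve shorter than $b$, and apply Lemma~\ref{degree} with $\Omega=M$ and $a=2b$. One side $E_0$ of the curve has $j(E_0)\ne0$, and $\sqrt{2\pi\Area(E_0)}\le\sqrt{4\pi A/3}<b$. Lemma~\ref{descent} now gives arbitrarily small discs with $j\ne0$, which is impossible.
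\end{proof}

\subsection{Convex foliations}
Put $F=(4\sqrt3A)^{1/2}$. By Theorem~\ref{systole}, $3L_1+F<15\sqrt A$. The first step of the next proof uses the Calabi--Croke sphere as a conformal model, as in~\cite{Sab10,JS}.

\begin{lemma}\label{simple}
If $L_3>F$, then $M$ has a simple closed geodesic of length at most $3L_1+F$.
\end{lemma}
\begin{proof}
Let $\gamma_1$ be a shortest closed geodesic; we may assume that it is not simple. The components of $M\setminus\gamma_1$, which we call \textit{faces}, are open discs with convex corners. Every edge of $\gamma_1$ borders two different faces, so each face has perimeter at most $L_1$.

We claim that at most two faces contain a point at distance greater than $F/2$ from $\gamma_1$. Suppose that $x_1,x_2,x_3$ are such points in three different faces. Identify $M$ conformally with the double of an equilateral triangle of side $1$ with vertices $x_1,x_2,x_3$, and let $\rho^2$ be the conformal factor. Consider the billiard trajectories that leave $x_2x_3$ perpendicularly, reflect in $x_1x_2$, and meet $x_1x_3$ perpendicularly. On the double they form a family of figure-eight curves around $x_1$ and $x_2$. This family is a flat cylinder of circumference $\sqrt3$ and width $1/2$, and it covers almost every point at most twice. By the Cauchy--Schwarz inequality, the mean $g$-length of these curves is at most
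\begin{equation*}
2\int_{\text{cylinder}}\rho\ \le\ 2\Bigl(\frac{\sqrt3}{2}\cdot2A\Bigr)^{1/2}=F.
\end{equation*}
A loop in their free homotopy class in $M\setminus\{x_1,x_2,x_3\}$ cannot lie in one face. If its length is at most $F$, it therefore stays a definite distance from the $x_i$. So the class contains a closed geodesic of length at most $F$. The three pairs of vertices give pairwise non-proportional homology classes, hence three distinct geodesics. This contradicts $L_3>F$ and proves the claim.

Round the corners of each face and apply the curve shortening flow. As there is no closed geodesic shorter than $L_1$, the face is foliated by loops of length at most $L_1$ shrinking to a center. We ignore the arbitrarily small errors caused by rounding. Choose two faces $\Delta_1,\Delta_2$ that include the exceptional ones from the claim. Take a spanning tree of the dual graph, and delete an edge so as to obtain two trees rooted at $\Delta_1$ and $\Delta_2$.

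Start with the center of $\Delta_1$ and expand it to $\partial\Delta_1$. Then attach the other faces of the first tree one at a time, along the edges prescribed by the tree. The boundary walk of the resulting polygon uses each edge of $\gamma_1$ at most twice, so its length is at most $2L_1$.

Suppose that attaching $\Delta$ changes the walk from $\omega$ to $\omega'$. Join the center of $\Delta$ to a point $q\in\partial\Delta$ by a path $\tau$ of length at most $F/2$. The point $q$ lies on $\omega$ or on $\omega'$. In the first case, grow the whisker $\tau$ from $q$. Then withdraw it while carrying at its tip the leaf through the tip. This inserts $\partial\Delta$ into $\omega$, and cancelling backtracks gives $\omega'$. In the second case, do the same from $\omega'$ to $\omega$ and reverse time. All loops have length at most $3L_1+F$.

Treat the second tree in the same way. The edges of $\gamma_1$ not crossed by the two trees form a graph with a single cycle, and both final walks reduce to that cycle by cancelling backtracks. Together the homotopies cover every face once. They form a degree one sweepout, and the theorem of Chambers and Liokumovich applies.
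\end{proof}

\begin{definition}
We call $M$ \textit{convexly foliated} if, for some points $x,y$, the annulus $M\setminus\{x,y\}$ has a smooth foliation by simple closed curves with the following properties. One leaf $\gamma$ is a geodesic. On all other leaves the curvature vector is nowhere zero and points away from $\gamma$. The leaves shrink to $x$ and $y$ with lengths tending to $0$. We write $W=|\gamma|$, and denote by $D_+\ni x$ and $D_-\ni y$ the discs bounded by $\gamma$.
\end{definition}

\begin{proposition}\label{reduction}
(a) If $L_2>15\sqrt A$, then $M$ is convexly foliated with $W=L_1$.

(b) If $L_3>L>30\sqrt A$, then $g$ is a $C^\infty$ limit of convexly foliated metrics $g'$ with $L_1(g')\ge L_1(g)$, $L_3(g')\ge L$ and $W(g')\le3L_1(g')+F(g')$.
\end{proposition}
\begin{proof}
In both cases Lemma~\ref{simple} gives a simple closed geodesic $\gamma$ of length at most $3L_1+F$. Suppose that no simple closed geodesic of length at most $|\gamma|$ has a stable side. Start the curve shortening flow at a collar leaf on each side of $\gamma$. By the maximum principle, a limiting geodesic would have a stable side, so both curves shrink to points. We obtain the required foliation after smoothing across the two leaves where the families meet. This is possible because strict convexity is an open condition.

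In (a), $\gamma$ is the shortest closed geodesic and the only one of length at most $15\sqrt A$. By Proposition~\ref{stable} and Theorem~\ref{systole}, it has no stable side. This proves (a).

In (b), it remains to consider a simple closed geodesic $\delta$ with $|\delta|<15\sqrt A$ and a stable side. By Proposition~\ref{stable}, the interior of that side contains a closed geodesic $\delta'$ shorter than $30\sqrt A$. The other side of $\delta$ is unstable, since otherwise there would be a third such geodesic. So all leaves $\delta_s$ have curvature $\kappa\ge0$ with respect to one unit normal field $\nu$, and $\kappa$ vanishes only on $\delta$.

Choose a function $f$ supported in a collar of $\delta$ that misses $\delta'$, with $\partial_\nu f<0$ along $\delta$. In the metric $g'=e^{2\varepsilon f}g$ the leaves have curvature $e^{-\varepsilon f}(\kappa-\varepsilon\partial_\nu f)$, which is positive for small $\varepsilon$. By the maximum principle, no closed $g'$-geodesic lies in the collar. As $\varepsilon\to0$, closed $g'$-geodesics of length at most $L$ subconverge to iterates of $\delta$ or $\delta'$. Hence, for small $\varepsilon$, the only one is $\delta'$. Now apply (a) to $g'$.
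\end{proof}

\begin{lemma}\label{poles}
If $M$ is convexly foliated, then $L_{k+1}\le2d(x,y)+(k+2)W$ for $k=1,2$.
\end{lemma}
\begin{proof}
We use the Lusternik--Schnirelmann theorem in the following form (see~\cite{Grayson} and~\cite[Proposition 2.1]{LNR}). Let $\Phi\colon\mathbb C\cup\{\infty\}\to M$ be a diffeomorphism. If the images of all circles and lines have length at most $a$, then $L_3\le a$. If this holds for all lines, then $L_2\le a$. Here the lines are the sections of the round sphere by planes through one point. Moving that point to infinity shows that they represent the usual two-dimensional class.

Take shortest paths from $x$ and from $y$ to $\gamma$. They are transverse to the leaves. Indeed, by strict convexity, every critical point of the leaf parameter along such a path would be a strict local minimum, and the path starts at the absolute minimum. Join their feet along $\gamma$, and tilt the joining arc slightly. This gives a transversal $\tau$ from $x$ to $y$ with $|\tau|\le d(x,y)+W/2+\varepsilon$.

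Remove small caps bounded by leaves around $x$ and $y$. Parametrize the remaining band by $\Psi(t,\theta)$, with $t\in[1,2]$ and $\theta\in\mathbb R/\mathbb Z$, so that $\Psi(\cdot,0)$ runs along $\tau$ and each leaf $\Psi(t,\cdot)$ has constant speed. This speed is at most $W$.

The rotations of the half-parabola $\{s+is^2:s>0\}$ foliate $\mathbb C\setminus\{0\}$. Let $\psi\in\mathbb R/\mathbb Z$ be the rotation parameter, and let $t=|z|$. A line meets each half-parabola at most twice. A circle meets it at most three times, since the roots of the corresponding quartic in $s$ sum to zero. On $1\le|z|\le2$ define $\Phi=\Psi(t,\chi(\psi))$, where $\chi$ is a diffeomorphism of $\mathbb R/\mathbb Z$ that maps the complement of a short interval $I$ very close to $0$.

For a circle $C$, the image of its part in this annulus has length at most
\begin{equation*}
\int_C|\partial_t\Psi|\,|dt|+W\int_C|d\chi(\psi)|.
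\end{equation*}
The second term is at most $3W$, and at most $2W$ for a line. The part of $C$ with $\psi\in I$ has boundedly many components. Their lengths tend to $0$ uniformly as $|I|\to0$, because a parabola contains no circular arc or segment. Also $C$ crosses each level of $t$ at most twice. So the first term is at most $2|\tau|+\varepsilon$ for a suitable $\chi$.

Extend $\Phi$ over the caps by any diffeomorphisms. Then compose it with a diffeomorphism of $M$, radial about $x$ and $y$, that is $(1+\varepsilon)$-Lipschitz and contracts the caps by a very large factor. Such a map exists if the caps were chosen small enough, and it makes their contribution less than $\varepsilon$. Letting $\varepsilon\to0$ proves the lemma.
\end{proof}

\subsection{Counting closed geodesics}
\begin{definition}
Fix distinct points $x,y\in M$. An integer $m\ge1$ is \textit{admissible at level $L$} if the constant loops $x$ and $y$ are joined by a path of loops of length less than $L$, whose intermediate loops lie in $M\setminus\{x,y\}$ and have winding number $m$.
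\end{definition}
We parametrize loops at constant speed, so that length bounds are also energy bounds. The local analysis below is classical; compare~\cite{Bangert,AS}. The use of primes to exclude iterates is also familiar, for example from~\cite{BH}.

\begin{proposition}\label{count}
Let $L\le2d(x,y)$ and $N=\lfloor L/L_1\rfloor$. Suppose that $M$ has at most $k$ distinct closed geodesics shorter than $L$. Then, at level $L$,
\begin{enumerate}
\item[(i)] at most $kN$ integers are admissible;
\item[(ii)] at most $k$ primes greater than $N$ are admissible.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\Lambda^c$ be the space of $H^1$ loops of energy $\mathcal E<c^2$. No loop in $\Lambda^L$ passes through both $x$ and $y$. For $m\ne0$ define $\Theta_m\colon\Lambda^L\to\mathbb R/\mathbb Z$ by
\begin{equation*}
\Theta_m(\eta)=\frac{d(\eta,x)}{d(\eta,x)+d(\eta,y)}
\end{equation*}
if $\eta$ avoids $x,y$ and has winding number $m$, and by $\Theta_m(\eta)=0$ otherwise. This map is continuous.

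In case (i), let $P$ be a finite set of admissible integers, and let $Z$ be the set of constant loops. In case (ii), let $P$ be a finite set of admissible primes greater than $N$, and let $Z$ also contain all $j$-fold iterated loops with $2\le j\le N$. In both cases $Z$ is closed and invariant under the gradient flow of $\mathcal E$, and $\Theta_m|_Z=0$ for $m\in\pm P$.

For $a\in\mathbb Z^{\pm P}$ put $\Theta_a=\sum a_m\Theta_m$. By a \textit{lift} of $\Theta_a$ we mean a continuous real function that reduces to $\Theta_a$ modulo $1$ and vanishes on $Z$. Along the path that makes $m$ admissible, a lift would change by $a_m$. After reversing the loops, it would change by $a_{-m}$. So no $a\ne0$ has a lift on $\Lambda^L$.

Let $q$ be the number of critical circles of $\mathcal E$ in $\Lambda^L\setminus Z$. Then $q\le2kN$ in case (i) and $q\le2k$ in case (ii). We will construct lifts for all $a$ in a subgroup of corank at most $q$. This gives $2|P|\le q$, as required.

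\textit{Local structure.} Consider the critical circle of a $j$-fold iterate $\delta^j$ of length $c$, where $j\ge1$. We claim that it has arbitrarily small neighborhoods $\mathcal N\subset\mathcal N'$ with the following property. Within $\mathcal N'\cap\Lambda^c$, every point of $\mathcal N\cap\Lambda^c$ can be joined to one of at most two \textit{reference loops}, and these are $j$-fold iterates.

On a slice transverse to the circle, the Gromoll--Meyer splitting lemma~\cite{GM} gives $\mathbb Z_j$-equivariant coordinates in which
\begin{equation*}
\mathcal E=c^2+|v_+|^2-|v_-|^2+h(v_0),
\end{equation*}
and $0$ is an isolated critical point of $h$. First retract $v_+$ to $0$. The lowest eigenvalue of the Jacobi operator of $\delta^j$ on normal fields is simple, and its positive eigenfunction is $\mathbb Z_j$-invariant. If the index is positive, the negative space therefore contains a small invariant vector $v\ne0$. For $\mathcal N$ small, we can push $v_-$ out to the sphere of radius $|v|$, move $v_0$ to $0$, and move $v_-$ to $\pm v$. If the index is zero, the null space has dimension at most one and is fixed by $\mathbb Z_j$. Then $\{h<0\}$ has at most two components near $0$. This proves the claim.

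\textit{Induction over critical levels.} For small $c$, all $\Theta_m$ are close to $0$ on $\Lambda^c$, so every $\Theta_a$ lifts. Let $c$ be a critical level, and suppose that lifts on $\Lambda^c$ have been chosen, additively in $a$, for $a$ in some subgroup. Each $\Theta_m$ is constant on a critical circle, so it has a real representative on $\mathcal N'$.

If the circle lies in $Z$, choose the representatives close to $0$. They vanish on $Z\cap\mathcal N'$, so they agree with the old lifts at the reference loops, and hence on $\mathcal N\cap\Lambda^c$. If the circle is not in $Z$, take $\mathcal N'$ disjoint from $Z$. Add integer constants to get agreement at the first reference loop. Agreement at the second is one linear condition on $a$, and we impose it.

We now have lifts on the union of $\Lambda^c$ and the sets $\mathcal N$. For small $\varepsilon$, the negative gradient flow carries $\Lambda^{c+\varepsilon}$ into this union after a fixed time. It also carries each loop below the next critical level into $\Lambda^{c+\varepsilon}$. Lifting along flow lines extends the lifts up to the next critical level. In total we have imposed at most $q$ linear conditions.
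\end{proof}

\subsection{Proof of Main Theorem}
Let $M$ be convexly foliated. The lengths of the leaves decrease strictly toward the poles. For $0<c\le W$, let $\sigma_c^\pm\subset D_\pm$ be the leaf of length $c$, and let $B_c^\pm\subset D_\pm$ be the disc it bounds. Let $R_c$ be the closed annulus between $\sigma_c^+$ and $\sigma_c^-$. We orient all leaves to have winding number $1$.

In $D_\pm$, the unit normal to the leaves pointing toward $\gamma$ has nonnegative divergence. By the divergence theorem,
\begin{equation}\label{calibration}
\text{every set $V$ with $B_c^\pm\subset V\subset D_\pm$ has perimeter at least $c$.}
\end{equation}
Given a path $\xi\colon[0,1]\to M\setminus\{x,y\}$, insert at $\xi(s)$ the leaf through that point, and let $s$ vary. This moves one turn from one end of $\xi$ to the other, through paths of length at most $|\xi|+W$. We call this \textit{sliding a turn}.

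\begin{lemma}\label{crude}
An integer $m\ge1$ is admissible at every level $L>2\sqrt{(m-1)A}+2W$.
\end{lemma}
\begin{proof}
If $mW<L$, use the $m$-fold iterates of the leaves. Otherwise $K=L-2W$ satisfies $0<K<(m-1)W$.

Let $w_\pm(c)=d(\gamma,\sigma_c^\pm)$ and $w=w_++w_-$. For $s<w_\pm(c)$, the set of points of $D_\pm$ at distance greater than $s$ from $\gamma$ contains $B_c^\pm$. So~\eqref{calibration} and the coarea formula give $\int_0^Ww(c)\,dc\le A$. If $(m-1)c+2w(c)\ge K$ held for all $c\in(0,K/(m-1))$, integration would give $K^2\le4(m-1)A$, contrary to the hypothesis. Hence $(m-1)c+2w(c)<K$ for some $c\in(0,W)$.

Join $\sigma_c^+$ to $\sigma_c^-$ in $R_c$ by a path $\xi$ of length at most $w(c)+W/2$. Expand $x$ to $(\sigma_c^+)^m$ through iterated leaves, and grow the whisker $\xi\xi^{-1}$. Slide the $m$ turns along $\xi$ one at a time. Then withdraw the whisker and contract $(\sigma_c^-)^m$ to $y$. All lengths are at most $(m-1)c+W+2|\xi|<L$.
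\end{proof}

\begin{theorem}\label{main}
Every Riemannian 2-sphere satisfies
\begin{equation*}
L_1L_2<98A\qquad\text{and}\qquad L_1L_3<402A.
\end{equation*}
\end{theorem}
\begin{proof}
Let $k\in\{1,2\}$, and first suppose that $M$ is convexly foliated. Take any positive $L<L_{k+1}-(k+2)W$. By Lemma~\ref{poles}, $L<2d(x,y)$. By Proposition~\ref{count}(i), some $m\le kN+1$ is not admissible at level $L$. Lemma~\ref{crude} gives
\begin{equation*}
L\le2\sqrt{kAL/L_1}+2W.
\end{equation*}
Solving this inequality, with $Y=L_1W/A$, we obtain
\begin{equation}\label{final}
\frac{L_1L_{k+1}}{A}\le(k+4)Y+2k+2\sqrt{k^2+2kY}.
\end{equation}
This also holds, trivially, if there is no such $L$.

Now let $M$ be arbitrary. If $L_{k+1}\le15k\sqrt A$, Theorem~\ref{systole} gives $L_1L_{k+1}<62kA$. Otherwise we apply Proposition~\ref{reduction}. For $k=1$ we have $Y\le16\pi/3$, and the right side of~\eqref{final} is less than $97.6$. For $k=2$, each metric $g'$ has
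\begin{equation*}
Y\le16\pi+\Bigl(\frac{16\pi}{3}\cdot4\sqrt3\Bigr)^{1/2}<61.04,
\end{equation*}
and the right side of~\eqref{final} is less than $401.8$. Thus $L_1(g)L\le401.8\Area(g')$ for every $L\in(30\sqrt A,L_3)$. Let $g'\to g$ and then $L\to L_3$.
\end{proof}

\section{Better bounds}\label{sec-3}
\subsection{Long sphere}
We now improve the coefficient $2$ in Lemma~\ref{crude} to $\sqrt\pi$, by replacing the whisker with a pair of spirals. The same number $\sqrt\pi$ is the constant in the Weyl law for the $p$-widths of a surface~\cite{CM}. Averaging over conformal rotations is the classical method of Loewner and Pu. All constants implied by $O(\cdot)$ in this subsection are absolute.

\begin{lemma}\label{spiral}
There is an absolute constant $C_0>0$ with the following property. If $M$ is convexly foliated and $W\le15\sqrt A$, then $m\ge1$ is admissible at every level $L>\sqrt{\pi mA}+C_0\sqrt A$.
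\end{lemma}
\begin{proof}
Put $K=\sqrt{\pi mA}$. As before, we may assume that $mW\ge L>K$.

\textit{Step 1: choosing $c$.} Uniformize $D_\pm$ minus its pole as $[0,\infty)\times\mathbb R/\mathbb Z$, with metric $\rho_\pm^2(du^2+d\phi^2)$ and with $\phi$ increasing in the direction of positive winding. Put $r_\pm(u)^2=\int_0^1\rho_\pm^2\,d\phi$, so that $\sum_\pm\int r_\pm^2\,du=A$. Let $u_\pm(c)$ be the minimum of $u$ on $\sigma_c^\pm$. This function is continuous and decreasing, and $u_\pm(W)=0$. For $u\le u_\pm(c)$, the coordinate circle at height $u$ encloses $B_c^\pm$. So $r_\pm(u)\ge c$ by~\eqref{calibration} and the Cauchy--Schwarz inequality. Define
\begin{equation*}
G(c)=2\sum_\pm\int_0^{u_\pm(c)}\sqrt{r_\pm^2-c^2}\,du,\qquad n(c)=2\sum_\pm\int_0^{u_\pm(c)}\frac{c\,du}{\sqrt{r_\pm^2-c^2}}.
\end{equation*}
Since $\int_0^r\sqrt{r^2-c^2}\,dc=\pi r^2/4$, we have
\begin{equation*}
\int_0^WG(c)\,dc\le\frac\pi2A=\int_0^{K/m}(K-mc)\,dc.
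\end{equation*}
Hence $G(c_0)+mc_0\le K$ for some $c_0\in(0,W)$. Let $c$ minimize the continuous function $G(c)+mc$ on $[c_0,W]$. Then $c<W$, because the value at $W$ is $mW>K$. For small $h>0$, minimality and the concavity of $\sqrt{r^2-c^2}$ in $c$ give
\begin{equation*}
-mh\le G(c+h)-G(c)\le-2h\sum_\pm\int_0^{u_\pm(c+h)}\frac{c\,du}{\sqrt{r_\pm^2-c^2}}.
\end{equation*}
Letting $h\to0$, we obtain
\begin{equation}\label{choice}
G(c)+mc\le K,\qquad n(c)\le m.
\end{equation}

\textit{Step 2: a loop made of spirals.} Work in one of the discs and drop the sign. On every unit interval of heights, some coordinate circle has length at most $\sqrt A$. Choose such circles at heights $u'\in[u(c)-1,u(c)]$ and $u''\in[u(c),u(c)+1]$. If $u(c)<1$, take $u'=0$ instead; that circle is $\gamma$. By averaging over $\phi$, some segment $[u',u'']\times\{\phi\}$ has length at most $\sqrt{2A}$. The circle at height $u''$ meets $B_c$. So the circle at height $u'$ is joined to $\sigma_c$, within $R_c$, by a path of length $O(\sqrt A)$.

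Consider the graphs over $[0,u']$ with $d\phi/du=c/\sqrt{r^2-c^2}$. Average their lengths over all rotations in $\phi$. By the Cauchy--Schwarz inequality, one of them has length at most
\begin{equation*}
\int_0^{u'}\frac{r^2\,du}{\sqrt{r^2-c^2}}=\int_0^{u'}\sqrt{r^2-c^2}\,du+c\int_0^{u'}\frac{c\,du}{\sqrt{r^2-c^2}}.
\end{equation*}
The same holds for the opposite slope. Go inward along the first spiral, visit $\sigma_c$ by a whisker, and return along the second spiral. Connect these pieces by arcs of the circle at height $u'$ and of $\gamma$, so as to get a loop based at a fixed point of $\gamma$.

Do this in both discs, obtaining loops $\eta_\pm\subset R_c\cap D_\pm$, and put $\eta=\eta_+\eta_-$. The four spirals make a total of $n'\le n(c)\le m$ turns. The winding number $n$ of $\eta$ is $n'+O(1)$, and $|\eta|\le G(c)+cn'+O(\sqrt A)$. By~\eqref{choice},
\begin{equation}\label{cost}
|\eta|+c|m-n|\le K+O(\sqrt A).
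\end{equation}

\textit{Step 3: the homotopy.} Choose coordinates $(t,\theta)$ on $M\setminus\{x,y\}$ in which the leaves are the curves $t=\mathrm{const}$, parametrized at constant speed by $\theta\in\mathbb R/\mathbb Z$. Write $\theta(\xi)\in\mathbb R$ for the total change of $\theta$ along a path $\xi$. After a small perturbation of $\eta_\pm$ within $R_c\cap D_\pm$, we may assume that $t$ is piecewise strictly monotone along $\eta$, and that $\eta$ still meets both $\sigma_c^\pm$.

A loop in $R_c\cap D_\pm$ with winding number $i$ has length at least $c|i|$. This follows by applying~\eqref{calibration} to the superlevel sets of its winding function on the disc $D_\pm$. Now let $\xi$ be an arc of $\eta$ with both ends on one leaf. Close it along that leaf, and split it along $\gamma$ into boundedly many loops, each lying in $D_+$ or $D_-$. This adds $O(W)$ to the length, so
\begin{equation}\label{winding}
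c|\theta(\xi)|\le|\xi|+O(W).
\end{equation}

Parametrize $\eta$ by $[0,1]$, starting at a point of $\sigma_c^+$. Along $\eta$, the coordinate $t$ takes its extreme values on $\sigma_c^+$ and $\sigma_c^-$. We use the mountain climbing lemma~\cite{Whittaker}: two piecewise strictly monotone paths from one end of an interval to the other can be traversed, with backtracking allowed, so as to stay at equal heights. It gives a continuous motion of parameters $s\le s'$ that keeps $\eta(s)$ and $\eta(s')$ on a common leaf. The motion starts with $s=s'$ at a point of $\sigma_c^-$ and ends at $(s,s')=(0,1)$. During the motion consider the loops
\begin{equation*}
(\sigma_c^+)^i\cdot\eta|_{[0,s]}\cdot\alpha\cdot\eta|_{[s',1]},
\end{equation*}
where $\alpha$ runs along the common leaf and the total winding number is $m$. Initially $\alpha$ is constant and $i=m-n$. We vary $\alpha$ continuously. Whenever $|\theta(\alpha)|$ reaches $2$, we slide one turn back to the base point and absorb it into $(\sigma_c^+)^i$. This happens only finitely many times. Throughout,
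\begin{equation*}
i=m-n+\theta(\eta|_{[s,s']})+O(1).
\end{equation*}
By~\eqref{winding} and~\eqref{cost}, all these loops have length at most $K+O(\sqrt A)$.

We have joined $\eta$, with $m-n$ turns inserted on $\sigma_c^+$, to $(\sigma_c^+)^m$. Symmetrically, $\eta$ with $m-n$ turns inserted on $\sigma_c^-$ is joined to $(\sigma_c^-)^m$. The two starting loops are joined by sliding the inserted turns along $\eta$ one at a time. Finally, iterated leaves of length at most $mc\le K$ join $(\sigma_c^\pm)^m$ to the poles.
\end{proof}

\begin{theorem}\label{sharp}
There are an absolute constant $C$ and, for each $\varepsilon>0$, a constant $C_\varepsilon$ such that every Riemannian 2-sphere satisfies
\begin{equation*}
L_2\le\frac{\pi A}{L_1}+C\sqrt A,\qquad L_3\le\frac{(\pi+\varepsilon)A}{L_1}+C_\varepsilon\sqrt A.
\end{equation*}
Moreover, there are smooth spheres with $L_1^2/A\to0$ and $L_1L_2/A\to\pi$.
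\end{theorem}
\begin{proof}
By Proposition~\ref{reduction}, it suffices to treat convexly foliated spheres with $W\le15\sqrt A$. Let $k\in\{1,2\}$ and $0<L<L_{k+1}-(k+2)W$. By Lemma~\ref{poles}, Proposition~\ref{count} applies at level $L$.

For $k=1$, some $m\le N+1$ is not admissible. By Lemma~\ref{spiral}, $L\le\sqrt{\pi AL/L_1}+O(\sqrt A)$. The inequality of arithmetic and geometric means gives $L\le\pi A/L_1+O(\sqrt A)$.

For $k=2$, the prime number theorem gives $N_\varepsilon$ such that $(N,(1+\varepsilon/\pi)N]$ contains three primes whenever $N\ge N_\varepsilon$. If $N\ge N_\varepsilon$, one of these primes is not admissible, by Proposition~\ref{count}(ii). The same computation then gives $L\le(\pi+\varepsilon)A/L_1+O(\sqrt A)$. If $N<N_\varepsilon$, then $L\le N_\varepsilon L_1\le5N_\varepsilon\sqrt A$. This proves both inequalities.

For the examples, take $ds^2+f(s)^2d\vartheta^2$ with $s\in[0,\pi]$ and $\vartheta\in\mathbb R/2\pi\mathbb Z$, where $f=\alpha\sin s$ on $[\alpha,\pi-\alpha]$ and $\alpha$ is small. Extend $f$ so that the metric is smooth at the poles and $f'$ vanishes only at $\pi/2$. The equator has length $2\pi\alpha$, and $A=4\pi\alpha(1+o(1))$. Every other closed geodesic crosses the equator at least twice. An arc between consecutive crossings has length at least $\pi-2\alpha$ if it enters a modified cap. Otherwise it has length $\pi$, as on the round sphere. So $L_1=2\pi\alpha$ and $2\pi-4\alpha\le L_2\le2\pi$, the upper bound coming from a meridian.
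\end{proof}

\subsection{Calabi--Croke sphere}
\begin{theorem}\label{example}
There are smooth Riemannian 2-spheres with $L_1L_2>2\sqrt3A$.
\end{theorem}
\begin{proof}
Let $\omega=e^{2\pi i/3}$ and $T=\mathbb C/(\mathbb Z+\mathbb Z\omega)$. The Calabi--Croke sphere is the quotient of $T$ by multiplication by $\omega$, and its area is $1/(2\sqrt3)$. Put $\xi(z)=\frac{2}{\sqrt3}\operatorname{Im}z\in\mathbb R/\mathbb Z$. The three cone points $p_0=0$ and $p_\pm$ have $\xi=0$ and $\xi=\pm1/3$.

\textit{The perturbation.} Choose an even smooth function $\varphi$ on $\mathbb R/\mathbb Z$ with mean zero and $\varphi(0)+\varphi(1/3)>0$. We also require that its only critical points are a nondegenerate minimum at $0$ and a nondegenerate maximum at $1/2$. For example, take $\varphi$ close to $-1$ on most of $[0,1/3]$ and close to $2$ on $[1/3,1/2]$.

The function $u(z)=\sum_{l=0}^2\varphi(\xi(\omega^lz))$ is invariant under $\omega$ and complex conjugation. Its average over the horizontal circle at height $\xi$ is $\varphi(\xi)$. Its gradient vanishes at the three fixed points. So a symmetric cutoff makes $u$ constant near them, while changing the horizontal averages arbitrarily little in $C^2$. After subtracting the mean and renaming, we keep all the stated properties of $u$ and $\varphi$.

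Let $g_\varepsilon=(1+\varepsilon u)^2|dz|^2$, with $\varepsilon>0$ small. The quotient has area $(1+O(\varepsilon^2))/(2\sqrt3)$. The length of the nearly straight geodesic from $ib$ to $1+ib$ is
\begin{equation*}
\lambda(b)=1+\varepsilon\varphi(\xi(ib))+O(\varepsilon^2),
\end{equation*}
where the error is estimated in $C^2$. By symmetry the real axis is a geodesic, and $\lambda''(0)>0$.

A closed geodesic of the quotient that avoids the cone points and is shorter than $1.1$ has an almost straight lift. It therefore closes up by a shortest lattice vector, and corresponds to a critical point of $\lambda$. It is not the real axis, which passes through $p_0$. So its length is $1+\varepsilon\varphi(1/2)+O(\varepsilon^2)$.

Next consider a closed chain of geodesic segments between cone points, of total length less than $1.1$. Each segment has length at least $1/\sqrt3-O(\varepsilon)$, so there is only one. It is either the real axis, a loop at $p_0$ of length $1+\varepsilon\varphi(0)$, or a loop at $p_\pm$ of length $1+\varepsilon\varphi(1/3)+O(\varepsilon^2)$.

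\textit{The smoothing.} Fix $\varepsilon$. Near each cone point the metric is a flat cone of angle $2\pi/3$. Replace the ball of radius $r$ by a smooth cap $ds^2+f(s)^2d\vartheta^2$ with $1/3\le f'\le1$. No closed geodesic stays in a small neighborhood of a cap, since the parallels are strictly convex. As $r\to0$, closed geodesics of the smoothed metrics with lengths below a fixed number less than $1.1$ subconverge to the curves just listed. We claim that, for small $r$, only one of them is close to the loop at $p_0$.

Such a geodesic must meet the cap at $p_0$, since otherwise it would be a closed $g_\varepsilon$-geodesic excluded above. It passes through this cap once. By Clairaut's relation, it enters and leaves along straight lines at the same signed distance $b$ from the cone point. By symmetry we may assume $0\le b<r$. If $b>0$, the angle of the cone swept between the incoming and outgoing directions is
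\begin{equation*}
S=\frac23\int_{b/3}^\infty\frac{(b/3)\,df}{f'f\sqrt{f^2-b^2/9}}.
\end{equation*}
Here $1\le1/f'\le3$, and $1/f'=3$ for $f\ge r/3$. Hence
\begin{equation*}
\frac\pi3+\frac43\arcsin\frac br\le S\le\pi.
\end{equation*}
The rest of the geodesic lifts to an arc from near $0$ to near $1$, passing above both points at distance $b$. Let $\psi_0,\psi_1$ be the angles of its initial and final directions. By the first variation formula, $\psi_1-\psi_0=\kappa b+O(b^2)$, where $\kappa$ is a positive multiple of $\lambda''(0)$. The cap turns the direction upward by $\pi-S$. So the geodesic can close up only if
\begin{equation*}
\pi-S+\kappa b+O(b^2)\in\tfrac{2\pi}{3}\mathbb Z.
\end{equation*}
For small $r$ and $0<b<r$, the left side lies strictly between $0$ and $2\pi/3$. Therefore $b=0$, and the geodesic follows the real axis through the center of the cap. This proves the claim.

As $r\to0$ we obtain $L_1\ge1+\varepsilon\varphi(0)-o(1)$ and $L_2\ge1+\varepsilon\varphi(1/3)-O(\varepsilon^2)-o(1)$. Thus
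\begin{equation*}
\liminf_{r\to0}\frac{L_1L_2}{A}\ge2\sqrt3\,\Bigl(1+\varepsilon\bigl(\varphi(0)+\varphi(1/3)\bigr)-O(\varepsilon^2)\Bigr),
\end{equation*}
which exceeds $2\sqrt3$ for small $\varepsilon$.
\end{proof}

\end{document}
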